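\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Elem}{\mathbf{Elem}}
\newcommand{\Struct}{\mathbf{Struct}}
\newcommand{\itm}{\mathbf{item}}
\newcommand{\coll}{\mathbf{coll}}
\newcommand{\wtn}{\mathit{wtn}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\opn}{\mathit{open}}
\newcommand{\pool}{\mathit{pool}}
\newcommand{\two}{\mathit{two}}
\newcommand{\built}{\mathit{built}}
\newcommand{\FSet}{\mathsf{Set}}
\newcommand{\FBag}{\mathsf{Bag}}
\newcommand{\FSeq}{\mathsf{Seq}}
\newcommand{\FArr}{\mathsf{Arr}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Za}{\mathcal{Z}}

\begin{document}
\title{Politeness for Nested Datatypes and Codatatypes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
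The SMT-LIB theory of algebraic datatypes is known to be strongly polite with
respect to its element sorts. We extend this theorem to mixtures of datatypes
and codatatypes, with shared selectors, whose recursion may pass through finite
sets, multisets, sequences, and arrays over a fixed index sort. The extension
comes from a closure theorem: recursion and corecursion through one-parameter
collection types preserve strong politeness. With two parameters, closure fails.
For the collections above, our witness function runs in polynomial time even
when the signature is part of the input, whereas the original witness for
datatypes has exponential size. For (co)datatypes nested through sets and
multisets, we also show that satisfiability is NP-complete, and that it stays in
NP in combination with any disjoint NP theory of the elements.
\end{abstract}

\section{Introduction}

A solver for Satisfiability Modulo Theories (SMT) usually reasons separately
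about a data structure and about the elements stored in it. If the theory of the
elements is stably infinite, the Nelson--Oppen method~\cite{NO79} joins the two
procedures. To allow every decidable theory of elements, including those that
bound the size of their models, one asks that the theory of the data structure
be \emph{strongly polite}~\cite{RRZ05,JB10}. Informally, element domains can
always be enlarged, and a computable \emph{witness} adds enough variables to a
formula that their values suffice as element domains.

Sheng, Zohar, Ringeissen, Lange, Fontaine and Barrett~\cite{SZ20,SZ22} proved
that algebraic datatypes are strongly polite with respect to their element
sorts. Their theorem concerns finite trees over free constructors, and so leaves
out many recursive types used in verification. Streams are infinite, the
children of an unordered tree form a multiset, and a nondeterministic process is
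an infinite object with a set of successors. The conclusion of~\cite{SZ20}
raises the question of politeness for codatatypes, for shared selectors, and for
trees with associative-commutative symbols that model multisets.

We treat these extensions together. Our results are as follows.
\begin{enumerate}
\item Every system of datatypes and codatatypes, with shared selectors, nested
through finite sets, multisets, sequences and arrays over a fixed index sort, is
strongly polite with respect to its element sorts (Theorem~\ref{thm:main}).
Sequences may have both concatenation and length.
\item For all these theories there is a strong witness computable in time
polynomial in the formula and the signature. This improves on~\cite{SZ20} for
plain datatypes as well, where the witness can have exponentially many element
variables.
\item The proof applies to abstract one-parameter collection types. For types
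whose operations involve only items and collections, the condition we obtain is
necessary and sufficient: all their nestings are strongly polite exactly when
each type is strongly polite on its own (Corollary~\ref{cor:iff}). The same
statement for two parameters is false (Proposition~\ref{prop:two}).
\item With sets, multisets and linear arithmetic, satisfiability is NP-complete,
and combination with an arbitrary disjoint theory of elements preserves both
decidability and membership in NP (Section~\ref{sec:np}).
\end{enumerate}

The proof in~\cite{SZ20} unfolds non-recursive values completely, and keeps
recursive values apart by giving them very different depths. The first device is
exponential and the second is unavailable for infinite values. We replace both
by a counting principle (Lemma~\ref{lem:real}): a finite system of recursive
equations that has no forbidden cycle and forces no identification has a
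solution in distinct values, provided that no sort has more unknowns than
values. The witness then only has to certify a few cardinality inequalities.

\subsection*{Related Work}

Ranise, Ringeissen and Zarba~\cite{RRZ05} introduced politeness and proved it
for non-recursive arrays, sets and multisets. We reuse their idea of naming an
item at which two collections differ. Jovanovi\'c and Barrett~\cite{JB10}
strengthened the definition and showed that the strong notion survives when one
polite theory supplies the elements of another. This covers nesting without
cycles; our closure theorem allows cycles. Later work related strong politeness
to shininess and additivity~\cite{CR18,PTZ25}, and showed that the weak notion
does not suffice for combination~\cite{TPZ25}. Among one-sorted decidable
theories, the strongly polite ones are exactly those that can be combined with
every decidable theory~\cite{PTZ26}. Variants that restrict the other theory are
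studied in~\cite{TZ26}. Politeness of trees with bridging functions such as
size is proved in~\cite{CFR20}; those results are incomparable with ours.

Reynolds and Blanchette~\cite{RB17} gave a decision procedure for
(co)datatypes, designed for Nelson--Oppen combination. They observed that a
corecursive sort may be a singleton, and Lemma~\ref{lem:size} extends their
analysis to collections (see also~\cite{ZO20}). Shared selectors come
from~\cite{RV18}, and our sequence operations are modeled on~\cite{SN22}. Hakak
et al.~\cite{HZ26} recently gave a decision procedure for datatypes nested
through arrays. Their arrays are specified axiomatically and may be indexed by
element sorts, so their theory is not an instance of ours. Decision procedures
are also known for nested sets~\cite{COP90}, hypersets~\cite{OP95}, and terms
with list, multiset or set constructors~\cite{DPR08}.

Describing nested (co)datatypes by functors with supports follows Traytel,
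Popescu and Blanchette~\cite{TPB12}, and our invariance condition on operations
is close to the parametricity of Krsti\'c et al.~\cite{KGGT07}. Unique
solvability of recursive equations is Aczel's solution lemma~\cite{Acz88}. Our
use of it to satisfy many disequalities at once is related to Colmerauer's
independence of inequations on infinite trees~\cite{Col84}.

\subsection*{Outline}

Section~\ref{sec:prelim} defines the theories and recalls politeness.
Section~\ref{sec:layer} isolates what we need from a single collection type.
Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:np} turns
to satisfiability and combination. Proofs that are not in the main text are in
the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Signatures and Structures}

We work in many-sorted first-order logic with equality, over effectively given
signatures. A \emph{sorted set} $X$ is a family of disjoint sets $X_\sigma$.
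Maps and equivalence relations on sorted sets respect sorts. Domains of
structures are non-empty. An \emph{interpretation} $\Aa$ is a structure with
values for variables, and $\sigma^\Aa$, $t^\Aa$ and $V^\Aa$ denote the domain of
a sort, the value of a term, and the set of values of a set of variables. We
write $\vars_\sigma(\phi)$ for the variables of sort $\sigma$ in $\phi$, and
$|\phi|$ for the number of symbols in $\phi$. The \emph{flat} literals are
$x=y$, $x\neq y$, $x=f(\bar y)$, $P(\bar y)$ and $\neg P(\bar y)$, for variables
$x,y,\bar y$.

A \emph{theory} is a class of structures, which we take to be closed under
isomorphism. The structures of $T_1\oplus T_2$ are those whose reducts lie in
$T_1$ and $T_2$. Satisfiability problems always concern quantifier-free
formulas.

We fix a \emph{base structure} $\Za$ with finitely many \emph{base sorts}, for
instance the integers with arithmetic. It may have no sorts at all. Its sorts
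and symbols have the same meaning in all structures below. By convention,
$X_b=b^\Za$ for every sorted set $X$ and base sort $b$, every map is the
identity on $b^\Za$, and base values are not counted as members of $X$.

\subsection{The Theory of Nested (Co)datatypes}

\begin{definition}[Collection Type]
A \emph{collection type} consists of a functor $F$ on sets, a signature
$\Sigma_F$ whose sorts are $\itm$, $\coll$ and possibly some base sorts, and for
each set $X\neq\emptyset$ a $\Sigma_F$-structure $F[X]$ in which $\itm$ is $X$
and $\coll$ is $FX$. We require the following.
\begin{description}
\item[(F1)] $F$ maps inclusions to inclusions. Every $a\in FX$ has a finite
\emph{support} $\supp(a)$ such that, for every set $Y$, $a\in FY$ iff
$\supp(a)\subseteq Y$.
\item[(F2)] There are injections $\eta_X:X\to FX$ with
$Fh\circ\eta_X=\eta_Y\circ h$ for all $h:X\to Y$.
\item[(F3)] For every injection $h:X\to Y$ of non-empty sets, the pair $(h,Fh)$
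is an embedding of $F[X]$ into $F[Y]$.
\end{description}
The structures $F[X]$ form the theory $\Ta_F$. We call $F$ \emph{pure} if
$\Sigma_F$ has no base sorts.
\end{definition}

\begin{example}\label{ex:standard}
The following are the \emph{standard} collection types.
\begin{itemize}
\item $\FSet$: finite sets, with $\emptyset$, singleton, $\cup$, $\cap$,
$\setminus$ and $\in$.
\item $\FBag$: finite multisets, with $\emptyset$, singleton, the pointwise
sum, maximum, minimum and truncated difference, and the integer-valued
multiplicity $\mathit{count}(w,x)$.
\item $\FSeq$: finite sequences, with the empty and unit sequences,
concatenation, length $\mathit{len}$, extraction of a segment, update at a
position, and $\mathit{get}(x,k,w)$, which is the $k$-th item of $x$ if it
exists and $w$ otherwise.
\item $\FArr$: functions on a fixed base sort that are constant outside a finite
set, with reading, writing and constant arrays.
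\end{itemize}
In each case $Fh$ applies $h$ to all items. The map $\eta$ forms singletons,
unit sequences or constant arrays.
\end{example}

\begin{definition}[Nested Signature]
A \emph{nested signature} $\Sigma$ extends the signature of $\Za$ by a finite
set of sorts $\Elem\uplus\Struct$. Each $\sigma\in\Struct$ is declared to be
\emph{data} or \emph{codata}, and independently is of one of two kinds.
\begin{itemize}
\item A \emph{constructor sort} has a finite non-empty set of constructors
$c:\sigma_1\times\dots\times\sigma_k\to\sigma$, their testers $\mathit{is}_c$,
and finitely many selectors. A selector $s:\sigma\to\tau$ is \emph{specified} on
some of the constructors, and for each of them designates an argument position
of sort $\tau$.
\item A \emph{collection sort} is declared as $\sigma=F(\tau)$, for a collection
type $F$ and a sort $\tau\neq\sigma$ in $\Elem\cup\Struct$. It has its own copy
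of the symbols of $\Sigma_F$, with $\itm,\coll$ renamed to $\tau,\sigma$.
\end{itemize}
In addition, $\Sigma$ may have finitely many \emph{free} function symbols of any
arity. The total size of these declarations is denoted $|\Sigma|$.
\end{definition}

An ordinary selector is specified on one constructor, and a shared selector on
several. The restriction on $\tau$ only simplifies notation, since any sort can
be wrapped in a unary constructor.

The \emph{components} of $\sigma\in\Struct$ are the non-base argument sorts of
its constructors, or $\tau$ if $\sigma=F(\tau)$. \emph{Reachability} is the
reflexive and transitive closure of passing to a component. A sort is
\emph{cyclic} if it is reachable from one of its components.

For a sorted set $X$, let $H_\sigma X$ be the set of formal expressions
$c(a_1,\dots,a_k)$ with $a_i\in X_{\sigma_i}$ if $\sigma$ is a constructor sort,
and $FX_\tau$ if $\sigma=F(\tau)$. The support of $c(a_1,\dots,a_k)$ is the set
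of its non-base arguments. Each $H_\sigma$ is a functor that depends only on the
components of $\sigma$, and we write $Hh$ for its action on a map $h$. The
definitions give:
\begin{description}
\item[(H1)] $H_\sigma$ preserves inclusions and injections, and
$\supp(Hh(a))\subseteq h(\supp(a))$, with equality when $h$ is bijective.
\item[(H2)] If $X$ is non-empty at all components of $\sigma$, then
$|H_\sigma X|\geq|X_\tau|$ for each component $\tau$.
\end{description}

\begin{definition}[System]
A \emph{system} is a sorted set $X$ of \emph{nodes}, with a partial map $g$ that
assigns some $g(x)\in H_\sigma X$ to certain nodes $x$ of sorts
$\sigma\in\Struct$. These nodes are \emph{inner}, and the others are
\emph{leaves}. The \emph{children} of an inner node $x$ are the members of
$\supp(g(x))$, and a \emph{path} moves from nodes to their children.
\begin{itemize}
\item A \emph{morphism} $(X,g)\to(Y,g')$ is a map $h$ that sends each inner node
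$x$ to an inner node, with $g'(h(x))=Hh(g(x))$.
\item The system is \emph{guarded} if every infinite path visits codata sorts
infinitely often. For finite $X$, this means that no cycle consists of data
nodes only.
\item A \emph{congruence} is an equivalence relation $\sim$ on $X$, with
quotient map $q$, such that every leaf is alone in its class and
$Hq(g(x))=Hq(g(y))$ for all inner $x\sim y$. The system is \emph{reduced} if
the identity is its only congruence.
\end{itemize}
\end{definition}

Throughout, $D$ and $D'$ are $\Elem$-sorted sets that are non-empty at every
sort. A \emph{coalgebra over $D$} is a system whose leaves are exactly the
members of $D$. Since supports are finite, the final coalgebra theorem for
finitary functors applies~\cite{Barr93,AP04}: there is a coalgebra $(U^D,u)$
over $D$ into which every coalgebra over $D$ has exactly one morphism fixing $D$
pointwise, and $u:U^D_\sigma\to H_\sigma U^D$ is bijective.

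Let $M^D$ consist of the nodes of $U^D$ from which every infinite path visits
codata sorts infinitely often. A node belongs to $M^D$ iff all its children do.
Hence $(M^D,u)$ is a guarded coalgebra, and $u:M^D_\sigma\to H_\sigma M^D$ is
bijective. As in SMT-LIB, we only consider signatures whose sorts are inhabited,
that is, $M^D_\sigma\neq\emptyset$ for all $D$ and $\sigma$.

\begin{definition}[The Theory $\Ta_\Sigma$]
A $\Sigma$-structure $\Aa$ is \emph{generated by $D$} if its domains are given
by $M^D$ and:
\begin{itemize}
\item $u(c^\Aa(\bar a))=c(\bar a)$, and $\mathit{is}_c$ holds of $a$ iff $u(a)$
has the form $c(\bar a)$;
\item if $u(a)=c(a_1,\dots,a_k)$ and $s$ designates position $i$ of $c$, then
$s^\Aa(a)=a_i$;
\item the symbols of $\sigma=F(\tau)$ are interpreted as in $F[M^D_\tau]$,
through the bijection $u$.
\end{itemize}
Other selector values, and free symbols, are arbitrary. The theory $\Ta_\Sigma$
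consists of the structures generated by some $D$.
\end{definition}

For $\sigma=F(\tau)$, the \emph{$\sigma$-layer} of an interpretation $\Aa$ is
the $\Ta_F$-interpretation on $F[M^D_\tau]$ that gives each $\sigma$-variable
$x$ the value $u(x^\Aa)$, and agrees with $\Aa$ on variables of sort $\tau$ and
of base sorts.

\begin{example}\label{ex:sorts}
If all sorts in $\Struct$ are data constructor sorts, then $M^D$ consists of the
finite constructor trees over $D$. With ordinary selectors, no base sorts and no
free symbols, $\Ta_\Sigma$ is then the theory of~\cite{SZ20}. Adding codata
sorts, with no cycle through both data and codata, gives the (co)datatypes
of~\cite{RB17}. For an element sort $e$, the types mentioned in the introduction
are
\[
\begin{array}{ll}
\text{codata}\quad & \mathbf{stream} ::= \mathit{scons}(e,\mathbf{stream}),\\
\text{data} & \mathbf{tree} ::= \mathit{fork}(e,\FBag(\mathbf{tree})),\\
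\text{codata} & \mathbf{proc} ::= \mathit{next}(\FSet(\mathbf{proc})).
\end{array}
\]
\end{example}

The next lemma collects standard consequences of finality.

\begin{lemma}\label{lem:final}
\begin{enumerate}
\item For every system $(X,g)$, each map $\lambda$ from its leaves to $U^D$
extends to exactly one morphism $X\to U^D$. If the system is guarded and
$\lambda$ takes values in $M^D$, then so does the morphism.
\item The system $(M^D,u)$ is reduced.
\item If $D\subseteq D'$, the inclusion extends to an injective morphism
$M^D\to M^{D'}$.
\end{enumerate}
\end{lemma}

\subsection{Polite Theories}

An \emph{arrangement} of a finite set $W$ of variables is the conjunction of
equalities and disequalities that describes an equivalence relation on $W$. It
includes $x=x$ for each $x\in W$. Let $T$ be a theory and $S$ a set of its
sorts.

\begin{definition}[Smooth]
$T$ is \emph{smooth} w.r.t.\ $S$ if, whenever a quantifier-free formula holds in
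a $T$-interpretation $\Aa$ and $\kappa_\sigma\geq|\sigma^\Aa|$ are cardinals for
$\sigma\in S$, it also holds in a $T$-interpretation $\Ba$ with
$|\sigma^\Ba|=\kappa_\sigma$ for all $\sigma\in S$.
\end{definition}

A \emph{finite witness} of $\psi$ is a $T$-interpretation $\Ba\models\psi$ with
$\sigma^\Ba=\vars_\sigma(\psi)^\Ba$ for all $\sigma\in S$.

\begin{definition}[Strongly Polite]
A computable function $\wtn$ on quantifier-free formulas is a \emph{strong
witness} for $T$ w.r.t.\ $S$ if for every $\phi$:
\begin{enumerate}
\item $\phi$ is $T$-equivalent to $\exists\bar w.\,\wtn(\phi)$, where $\bar w$
lists the variables of $\wtn(\phi)$ that are not in $\phi$; and
\item for every arrangement $\delta$ of any finite set of variables with sorts
in $S$, if $\wtn(\phi)\wedge\delta$ is $T$-satisfiable then it has a finite
witness.
\end{enumerate}
$T$ is \emph{strongly polite} w.r.t.\ $S$ if it is smooth and has a strong
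witness w.r.t.\ $S$.
\end{definition}

\begin{theorem}[\cite{JB10}]\label{thm:jb}
Let $T_1$ be strongly polite w.r.t.\ $S$, with strong witness $\wtn$. Suppose
that $T_1$ and $T_2$ share no symbols except equality, and no sorts outside $S$.
Let $\phi_i$ be a conjunction of literals in the signature of $T_i$, and let the
new variables of $\wtn(\phi_1)$ be absent from $\phi_2$. Then
$\phi_1\wedge\phi_2$ is $T_1\oplus T_2$-satisfiable iff, for some arrangement
$\delta$ of the variables of shared sorts in $\wtn(\phi_1)$, the formula
$\wtn(\phi_1)\wedge\delta$ is $T_1$-satisfiable and $\phi_2\wedge\delta$ is
$T_2$-satisfiable.
\end{theorem}

\section{Layer Witnesses}\label{sec:layer}

Our hypothesis on a collection type refers to the non-recursive theory $\Ta_F$
only. It is a form of strong witness that also preserves base values, such as
lengths, since these may be constrained elsewhere in the formula.

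\begin{definition}[Layer Witness]
A \emph{layer witness} for $F$ is a computable function that maps each finite
set $L$ of flat $\Sigma_F$-literals to a quantifier-free $\Sigma_F$-formula
$\Theta(L)$. This formula contains the variables of $L$ and at least one item
variable, and has the following properties.
\begin{description}
\item[(W1)] Every $\Ta_F$-interpretation satisfies $\exists\bar w.\,\Theta(L)$,
where $\bar w$ lists the variables that are not in $L$.
\item[(W2)] For every $\Ta_F$-interpretation $\Aa\models\Theta(L)$ there is a
$\Ta_F$-interpretation $\Ca\models\Theta(L)$ with
$\itm^\Ca=\vars_{\itm}(\Theta(L))^\Aa$ that agrees with $\Aa$ on the item and
base variables of $\Theta(L)$, and satisfies every literal of $L$ that $\Aa$
satisfies.
\end{description}
\end{definition}

By (F3), the item domain of $\Ca$ in (W2) may be replaced by any larger set.

\begin{proposition}\label{prop:pure}
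If $F$ is pure and $\Ta_F$ is strongly polite w.r.t.\ $\itm$, then $F$ has a
layer witness.
\end{proposition}

\begin{proposition}\label{prop:standard}
Each standard collection type has a layer witness that is computable in
polynomial time and introduces $2n+1$ item variables, where $n$ is the number of
$\coll$-variables in $L$.
\end{proposition}

Shrinking every layer by (W2) does not in general produce a model of the
recursive theory.

\begin{example}\label{ex:collapse}
For the sort $\mathbf{proc}$ of Example~\ref{ex:sorts}, consider
\[
x=\mathit{next}(a)\wedge y=\mathit{next}(b)\wedge
x\in a\wedge x\in b\wedge y\in b\wedge y\notin a .
\]
This formula is satisfiable, for instance with $a=\{x\}$ and
$b=\{x,y,\mathit{next}(\emptyset)\}$. In the layer of sets, the item $y$ already
distinguishes $a$ from $b$, so nothing there prevents shrinking $b$ to
$\{x,y\}$. But the equations $x=\mathit{next}(\{x\})$ and
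$y=\mathit{next}(\{x,y\})$ have a unique solution, and it has $x=y$.
\end{example}

We will therefore shrink a collection only if its item sort is finite in the
model under construction.

\section{Politeness for the Theory of Nested (Co)datatypes}\label{sec:main}

Fix a nested signature $\Sigma$. Smoothness needs no further hypothesis.

\begin{lemma}\label{lem:smooth}
$\Ta_\Sigma$ is smooth w.r.t.\ $\Elem$.
\end{lemma}

\begin{proof}
Let $\Aa$ be generated by $D$, choose $D'\supseteq D$ with the required
cardinalities, and let $j:M^D\to M^{D'}$ be given by Lemma~\ref{lem:final}(3).
As an injective morphism, $j$ respects constructors, testers, specified selector
values and, by (F3), collection symbols. Transport the other selector values,
the free symbols and the values of variables along $j$, and complete the
functions arbitrarily outside its image. Then $j$ is an embedding, and so
preserves quantifier-free formulas. \qed
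\end{proof}

\subsection{Finite and infinite sorts}

Call $\sigma\in\Struct$ \emph{thin} if $H_\sigma X$ is a singleton whenever $X$
is a singleton at all components of $\sigma$. Call it \emph{degenerate} if every
sort of $\Struct$ reachable from it is thin. For example, $\mathbf{stream}$ is
degenerate.

\begin{lemma}\label{lem:size}
Let $M=M^D$ and $\sigma\in\Struct$.
\begin{enumerate}
\item If $\tau$ is reachable from $\sigma$, then $|M_\tau|\leq|M_\sigma|$.
\item $|M_\sigma|=1$ iff $\sigma$ is degenerate and $|D_e|=1$ for every
$e\in\Elem$ reachable from $\sigma$.
\item If $\sigma$ is cyclic, then $M_\sigma$ is a singleton or is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from (H2), because $u$ is bijective. It implies the forward
direction of item~2. For the converse, identify all members of $M_\tau$ for each
$\tau$ reachable from $\sigma$. By thinness this is a congruence, so it is the
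identity by Lemma~\ref{lem:final}(2).

For item~3, suppose that $|M_\sigma|=m$ is finite. Take a cycle
$\sigma=\sigma_0,\dots,\sigma_r=\sigma$ in which $\sigma_{i+1}$ is a component
of $\sigma_i$. By item~1, each $M_{\sigma_i}$ has $m$ members. Let $q$ collapse
each $M_{\sigma_i}$ to a point and leave the other sorts unchanged. We check that
$Hq\circ u$ is constant on each $M_{\sigma_i}$.

If $\sigma_i$ is a constructor sort, a constructor with an argument of sort
$\sigma_{i+1}$ already produces at least $m$ values. So it is the only
constructor, and its other arguments range over singletons. The claim follows.
If $\sigma_i=F(\sigma_{i+1})$, then
$\eta:M_{\sigma_{i+1}}\to FM_{\sigma_{i+1}}$ is an injection between sets of
size $m$, hence onto, and $Fq(\eta(a))=\eta(q(a))$ does not depend on $a$. Thus
the kernel of $q$ is a congruence, and $m=1$ by Lemma~\ref{lem:final}(2). \qed
\end{proof}

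\subsection{Realizing finite systems}

\begin{lemma}[Realization]\label{lem:real}
Let $(X,g)$ be a finite, guarded and reduced system, with
$|X_\sigma|\leq|M^D_\sigma|$ for every $\sigma\in\Struct$. Then every injection
of the $\Elem$-sorted nodes of $X$ into $D$ extends to an injective morphism
$X\to M^D$.
\end{lemma}

\begin{proof}
Write $M=M^D$. The map $g$ is injective on each sort: if $g(x)=g(y)$, then
identifying just $x$ and $y$ is a congruence.

\smallskip\noindent\emph{Finite sorts.}
Let $S$ consist of $\Elem$ and the sorts $\sigma$ with $M_\sigma$ finite. It is
closed under components by Lemma~\ref{lem:size}(1), so the nodes with sorts in
$S$ form a system $X_S$. We extend the given injection to an injective morphism
$h_0:X_S\to M$.

On sorts with $|M_\sigma|=1$ there is only one choice. It is injective, and it
satisfies the morphism equations because $H_\sigma M$ is a singleton. The
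remaining sorts of $S\cap\Struct$ are not cyclic, by Lemma~\ref{lem:size}(3), so
we can treat each after its components. For such a sort $\sigma$, put
$h_0(x)=u^{-1}(Hh_0(g(x)))$ on the inner nodes. These values are distinct by
(H1). Since $|X_\sigma|\leq|M_\sigma|$, the leaves can be given distinct unused
values.

\smallskip\noindent\emph{Infinite sorts.}
Let $z_1,\dots,z_m$ be the leaves outside $X_S$. Fix an integer $Q>m|X|$ and,
for each $i$, a set $R_i\subseteq M$ of $Q$ values of the sort of $z_i$. For
$\lambda\in R_1\times\dots\times R_m$, Lemma~\ref{lem:final}(1) gives a morphism
$h_\lambda:X\to M$ that sends $z_i$ to $\lambda_i$ and agrees with $h_0$ on the
leaves of $X_S$. By uniqueness, it agrees with $h_0$ on all of $X_S$.

Fix $i$, a node $y\neq z_i$ of the same sort, and all $\lambda_j$ with
$j\neq i$. We claim that at most one $\lambda_i$ gives
$h_\lambda(z_i)=h_\lambda(y)$. This is clear if $y$ is a leaf. If $y$ is inner,
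form a new system by making $z_i$ inner, with $g(z_i)=g(y)$. Whenever
$h_\lambda(z_i)=h_\lambda(y)$, the map $h_\lambda$ is a morphism from the new
system to $U^D$. The values of all leaves of that system have been fixed, so
there is only one such morphism. This proves the claim.

Consequently, at most $m|X|Q^{m-1}<Q^m$ tuples $\lambda$ give some $z_i$ the
same value as another node. Choose any other tuple and let $h=h_\lambda$. Every
leaf is now alone in its class of the kernel of $h$. Write $h=\bar h\circ q$,
where $q$ is the quotient map of the kernel and $\bar h$ is injective. If
$h(x)=h(y)$ for inner $x,y$, then $Hh(g(x))=Hh(g(y))$, and so
$Hq(g(x))=Hq(g(y))$ by (H1). The kernel is therefore a congruence. As the system
is reduced, $h$ is injective. \qed
\end{proof}

\subsection{A strong witness}

Assume now that every collection type of $\Sigma$ has a layer witness, and write
$\Theta_\sigma$ for its copy at the collection sort $\sigma$.

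Given a quantifier-free $\phi$, introduce a fresh variable for each non-variable
subterm. This yields a formula $\phi_0\wedge E$, where $E$ is a conjunction of
equations $x=f(\bar y)$ and all terms of $\phi_0$ are variables. Let $V$ be its
set of variables. No normal form is imposed on $\phi_0$. For a collection sort
$\sigma$, let $L_\sigma$ consist of
\begin{itemize}
\item the equations of $E$ whose function symbol belongs to $\sigma$,
\item the atoms of $\phi_0$ whose predicate symbol belongs to $\sigma$, and
their negations,
\item $x=y$ and $x\neq y$, for all $x,y\in V$ of sort $\sigma$.
\end{itemize}
For $x$ of a constructor sort, let $\opn(x)$ be $\bigvee_c x=c(\bar v_c)$, where
$c$ ranges over the constructors of that sort and the $\bar v_c$ are fresh. This
is the constructor guess used in~\cite{SZ20}.

\begin{definition}[A Witness for $\Ta_\Sigma$]\label{def:wtn}
The formula $\wtn(\phi)$ is the conjunction of $\phi_0\wedge E$ with the
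following formulas. All new variables are fresh and pairwise distinct.
\begin{enumerate}
\item\label{it:layers} $\opn(x)$ for each $x\in V$ of a constructor sort, and
$\Theta_\sigma(L_\sigma)$ for each collection sort $\sigma$.

A non-base variable is \emph{named} if it is in $V$, occurs in one of these
formulas $\opn(x)$, or is an item variable of some $\Theta_\sigma(L_\sigma)$.
Let $K$ be the maximum of $2$ and the number of named variables.

\item\label{it:pools} For each $\tau\in\Elem\cup\Struct$, take \emph{pool
variables} $p_{\tau,1},\dots,p_{\tau,K}$, and for $v$ of sort $\tau$ abbreviate
\[
\pool(v):=\bigvee_{i}v=p_{\tau,i},\qquad
\two_\tau:=\bigvee_{i<j}p_{\tau,i}\neq p_{\tau,j}.
\]
Add $p=p$ for each pool variable $p$, and $\pool(v)$ for each named $v$.

\item\label{it:acyclic} For each non-cyclic $\sigma\in\Struct$, take variables
$y_1,\dots,y_K$ of sort $\sigma$. Let $\built_\sigma$ be
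$\bigwedge_i\opn(y_i)$ if $\sigma$ is a constructor sort, and
$\Theta_\sigma(\{y_i=y_j,\ y_i\neq y_j\mid i,j\leq K\})$ otherwise. Add
\[
\built_\sigma\ \wedge\ \bigwedge_v\pool(v)\ \wedge\
\bigwedge_{i<j}\bigl(y_i=y_j\to p_{\sigma,i}=p_{\sigma,j}\bigr),
\]
where $v$ ranges over the variables of $\built_\sigma$ whose sort is a component
of $\sigma$.

\item\label{it:cyclic} For each cyclic degenerate $\sigma$, add
$\two_\sigma\to\bigvee_e\two_e$, where $e$ ranges over the element sorts
reachable from $\sigma$.
\end{enumerate}
\end{definition}

Item~\ref{it:acyclic} says that, from the pools of the components of $\sigma$,
one can build as many values as the pool of $\sigma$ contains. The values $y_i$
that show this need not be the values in the pool. This is why no repeated
unfolding is needed.

\begin{lemma}\label{lem:equiv}
$\phi$ is $\Ta_\Sigma$-equivalent to $\exists\bar w.\,\wtn(\phi)$, where
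$\bar w$ lists the new variables.
\end{lemma}

\begin{proof}
Clearly $\wtn(\phi)$ implies $\phi$. Conversely, let $\Aa\models\phi$ have
domains $M=M^D$. We assign the new variables in order. Those of $E$ take the
values of their subterms. Item~\ref{it:layers} can be satisfied because each
value of a constructor sort has a constructor, and by (W1) in the layers of
$\Aa$. For item~\ref{it:pools}, let the pool of $\tau$ enumerate a set $N_\tau$
of exactly $\min(K,|M_\tau|)$ values that includes the values of the named
variables.

For item~\ref{it:acyclic}, we have $|H_\sigma N|\geq|N_\sigma|$. Indeed, either
$N_\tau=M_\tau$ for all components $\tau$, and then $H_\sigma N=H_\sigma M$, or
some component has $|N_\tau|=K$, and then (H2) applies. Choose the $y_i$ with
$u(y_i^\Aa)\in H_\sigma N$ and with the same equalities among them as among the
$p_{\sigma,i}$. If $\sigma$ is a constructor sort, each $\opn(y_i)$ can be
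satisfied with all new non-base variables in $N$. If $\sigma=F(\tau)$, apply (W1)
in $F[N_\tau]$, so that the new item variables get values in $N_\tau$. By (F3),
$\built_\sigma$ remains true in $F[M_\tau]$.

For item~\ref{it:cyclic}, suppose $\two_\sigma$ holds. By
Lemma~\ref{lem:size}(2), some reachable $e$ has $|D_e|\geq2$. Since $K\geq2$,
$\two_e$ holds. \qed
\end{proof}

\begin{lemma}[Strong Finite Witnessability]\label{lem:witness}
Let $\delta$ be an arrangement of a finite set of $\Elem$-sorted variables. If
$\Gamma=\wtn(\phi)\wedge\delta$ is $\Ta_\Sigma$-satisfiable, then it has a
finite witness w.r.t.\ $\Elem$.
\end{lemma}

We prove this lemma in five steps. Let $\Aa\models\Gamma$ have domains $M=M^D$.
Put
\[
D'_e=\vars_e(\Gamma)^\Aa,\qquad M'=M^{D'},\qquad
N_\tau=\{p_{\tau,1},\dots,p_{\tau,K}\}^\Aa .
\]
Call $\tau\in\Elem\cup\Struct$ \emph{small} if $M'_\tau$ is finite, and
\emph{large} otherwise. Element sorts are small, and so are the components of
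small sorts. We construct a model $\Ba$ of $\Gamma$ with domains $M'$.

\smallskip\noindent{\bf Step 1 -- Counting.}
We show that $|N_\sigma|\leq|M'_\sigma|$ for every sort
$\sigma\in\Elem\cup\Struct$. For element sorts, $N_e\subseteq D'_e$. If $\sigma$
is cyclic, then by Lemma~\ref{lem:size}(3) we may assume $|M'_\sigma|=1$. By
Lemma~\ref{lem:size}(2), $\sigma$ is then degenerate and $\two_e$ is false in
$\Aa$ for every reachable $e$. Item~\ref{it:cyclic} of Definition~\ref{def:wtn}
gives $|N_\sigma|=1$.

We treat each non-cyclic $\sigma\in\Struct$ after its components. There are
$b_1,\dots,b_K\in H_\sigma N$ such that $b_i=b_j$ iff $y_i^\Aa=y_j^\Aa$. For a
constructor sort, take $b_i=u(y_i^\Aa)$. For $\sigma=F(\tau)$, apply (W2) to
$\built_\sigma$ in the $\sigma$-layer of $\Aa$. This gives an interpretation
$\Ca'_\sigma$, whose item domain we enlarge to $N_\tau$, and we take
$b_i=y_i^{\Ca'_\sigma}$. Item~\ref{it:acyclic} and (H1) now give
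\[
|N_\sigma|\leq|\{b_1,\dots,b_K\}|\leq|H_\sigma N|\leq|H_\sigma M'|=|M'_\sigma| .
\]

\smallskip\noindent{\bf Step 2 -- Extracting a System.}
We define a finite sorted set $X$ with $N\subseteq X\subseteq M$. If $\tau$ is
small, let $X_\tau=N_\tau$. If $\tau$ is large, let $X_\tau$ be the union of
$N_\tau$ with the sets $\supp(u(v^\Aa))$, for all collection sorts
$\sigma=F(\tau)$ and all $\sigma$-variables $v$ of $\Theta_\sigma(L_\sigma)$. By
Step~1,
\begin{equation}\label{eq:count}
1\leq|X_\tau|\leq|M'_\tau|\qquad\text{for all }\tau\in\Elem\cup\Struct.
\end{equation}

For each $\sigma=F(\tau)$ we choose a $\Ta_F$-interpretation $\Ca_\sigma$ with
item domain $X_\tau$ that satisfies $\Theta_\sigma(L_\sigma)$, agrees with $\Aa$
on the item and base variables of this formula, and satisfies the literals of
$L_\sigma$ that hold in $\Aa$. If $\tau$ is small, we obtain it from (W2) and
call $\sigma$ \emph{altered}. If $\tau$ is large, we restrict the $\sigma$-layer
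of $\Aa$ to $F[X_\tau]$, which is a substructure by (F1) and (F3).

The inner nodes of our system are the values $x^\Aa$ of the variables $x\in V$
with sorts $\sigma\in\Struct$. We set
\[
g(x^\Aa)=
\begin{cases}
u(x^\Aa) & \text{if $\sigma$ is a constructor sort,}\\
x^{\Ca_\sigma} & \text{if $\sigma$ is a collection sort.}
\end{cases}
\]
In the first case the value is in $H_\sigma X$, because the non-base variables
of $\opn(x)$ are named. In the second case $g$ is well defined and injective,
because $L_\sigma$ contains all equalities and disequalities between the
$\sigma$-variables of $V$. So $g$ is injective on each sort, and it agrees with
$u$ on the sorts that are not altered.

\smallskip\noindent{\bf Step 3 -- The System is Guarded and Reduced.}
Suppose that $(X,g)$ has a cycle of data nodes. Their sorts are cyclic and
reachable from one another. By Lemma~\ref{lem:size}, they are either all large
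or all singletons in $M'$. In the first case none of them is altered, since the
component of a collection sort on the cycle is also on the cycle. The cycle is
then a cycle of $(M,u)$. In the second case, by \eqref{eq:count}, there is a
bijection $k:X_\rho\to M'_\rho$ of singletons for every sort $\rho$ reachable
from the cycle. For a node $x$ of sort $\sigma$ on the cycle,
$Hk(g(x))=u(k(x))$, as both lie in the singleton $H_\sigma M'$. By (H1), $k$
maps the cycle to a cycle of $(M',u)$. Since $M$ and $M'$ are guarded, both
cases are impossible.

Next, let $\sim$ be a congruence of $(X,g)$, with quotient map $q$. Observe:
\begin{quote}
$(*)$ If $q$ is injective on the components of $\sigma\in\Struct$, then it is
injective on $\sigma$.
\end{quote}
Indeed, for inner $x\sim y$ we get $g(x)=g(y)$ from (H1), and so $x=y$. Now $q$
is injective on element sorts, whose nodes are leaves, and on cyclic small
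sorts, which have one node. By induction using $(*)$, it is injective on all
small sorts. One more use of $(*)$ shows that it is injective on altered sorts.

Hence $\sim$ relates distinct nodes only where $g$ agrees with $u$. Extending it
by the identity on $M\setminus X$ therefore gives a congruence of $(M,u)$. By
Lemma~\ref{lem:final}(2), $\sim$ is the identity.

\smallskip\noindent{\bf Step 4 -- Interpreting the Variables.}
By \eqref{eq:count}, Step~3 and Lemma~\ref{lem:real}, there is an injective
morphism $h:X\to M'$ that is the identity on element nodes. In $\Ba$, variables
of base and element sorts keep their values from $\Aa$. The other variables of
$\Gamma$ fall into three disjoint groups.
\begin{enumerate}
\item[(a)] If $v$ is a pool variable, or $\pool(v)$ is a conjunct of $\Gamma$,
then $v^\Aa\in N$ and we put $v^\Ba=h(v^\Aa)$. This equation also holds for the
element variables of $\wtn(\phi)$.
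\item[(b)] If $v\notin V$ is a $\sigma$-variable of $\Theta_\sigma(L_\sigma)$,
we put $u(v^\Ba)=Hh(v^{\Ca_\sigma})$.
\item[(c)] If $v$ is a $\sigma$-variable of $\built_\sigma$, we put
$u(v^\Ba)=Hh(u(v^\Aa))$ when $\sigma$ is a constructor sort, and
$u(v^\Ba)=Hh(v^{\Ca'_\sigma})$ otherwise.
\end{enumerate}
The arrangement $\delta$ and all atoms over base symbols keep their truth
values. Since $h$ is injective, so do the equalities between variables as
in~(a), and by (H1) so do the equalities between the $y_i$. This takes care of
the equalities in $\phi_0$, and of items~\ref{it:pools}--\ref{it:cyclic} apart
from the formulas $\built_\sigma$.

If $x\in V$ has a constructor sort, then $u(x^\Ba)=Hh(u(x^\Aa))$ because $h$ is
a morphism. For the $y_i$ of constructor sorts, the same equation holds by~(c).
So testers keep their truth values, and $\Ba$ satisfies the constructor
equations of $E$ and all formulas $\opn(\cdot)$ in $\Gamma$.

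Let $\sigma=F(\tau)$. The equation in~(b) also holds for the $\sigma$-variables
of $V$, again because $h$ is a morphism. By (F3), $(h,Fh)$ thus embeds
$\Ca_\sigma$ into the $\sigma$-layer of $\Ba$, respecting the variables of
$\Theta_\sigma(L_\sigma)$. Hence $\Ba$ satisfies $\Theta_\sigma(L_\sigma)$ and
all literals of $L_\sigma$ that hold in $\Aa$. In particular, it satisfies the
equations of $E$ that belong to $\sigma$, and the corresponding atoms of
$\phi_0$ keep their truth values. The same argument with $\Ca'_\sigma$ gives
$\Ba\models\built_\sigma$. All atoms of $\phi_0$ are now accounted for, so
$\Ba\models\phi_0$.

\smallskip\noindent{\bf Step 5 -- Selectors and Free Symbols.}
Consider an equation $y=s(x)$ of $E$. If $s$ is specified on the constructor of
$x^\Aa$, the equation holds in $\Ba$, because $u(x^\Ba)=Hh(u(x^\Aa))$. In each
remaining equation $y=f(\bar x)$ of $E$, the theory leaves $f^\Ba(\bar x^\Ba)$
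open, and we define it to be $y^\Ba$. These choices are consistent. If
$y'=f(\bar z)$ is another such equation and $\bar x^\Ba=\bar z^\Ba$, then
$\bar x^\Aa=\bar z^\Aa$ by injectivity of $h$, so $y$ and $y'$ are equal in
$\Aa$ and hence in $\Ba$. All other open values are chosen arbitrarily.

\medskip
We have $\Ba\models\Gamma$ and $e^\Ba=D'_e=\vars_e(\Gamma)^\Ba$ for all
$e\in\Elem$. This proves Lemma~\ref{lem:witness}, and we obtain the main result.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a nested signature whose collection types have layer witnesses.
Then $\Ta_\Sigma$ is strongly polite w.r.t.\ $\Elem$.

In particular, this holds if all collection types of $\Sigma$ are standard. In
that case $\wtn(\phi)$ is computable from $\Sigma$ and $\phi$ in polynomial
time, and has $O(|\phi|\,|\Sigma|^2)$ element variables.
\end{theorem}

\begin{proof}
Strong politeness follows from Lemmas~\ref{lem:smooth}, \ref{lem:equiv}
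and~\ref{lem:witness}. For standard types we use
Proposition~\ref{prop:standard}, which gives $K=O(|\phi|\,|\Sigma|)$.
Items~\ref{it:pools} and~\ref{it:acyclic} add $O(K|\Sigma|)$ element variables.
There are at most two calls of a layer witness per sort, on inputs of polynomial
size. Thinness can be read off the declaration of a sort, given which of the
finitely many base sorts are singletons. Cyclic and degenerate sorts are then
found by graph search. \qed
\end{proof}

\begin{example}
Let $\sigma_0$ be an element sort, and let $\sigma_{i+1}$ be the datatype of
pairs over $\sigma_i$, for $i<d$. On the formula $x\neq y$ of sort $\sigma_d$,
the witness of~\cite{SZ20} unfolds $x$ and $y$ completely and introduces
$2^{d+1}$ element variables. Ours introduces $O(d^2)$.
\end{example}

\begin{remark}
For a fixed signature, the number of element variables in
Theorem~\ref{thm:main} is linear in $|\phi|$. In general this order cannot be
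lowered. Over $\FSet(e)$, the formula
$\bigwedge_{i=1}^{n}(x_{i-1}\cup x_i=x_i\wedge x_{i-1}\neq x_i)$ is satisfiable,
but only with $n$ or more elements, so any witness must add $n$ element
variables to it.
\end{remark}

\subsection{Closure under recursion and corecursion}

\begin{corollary}\label{cor:iff}
For a family $\mathcal F$ of pure collection types, the following are
equivalent.
\begin{enumerate}
\item $\Ta_F$ is strongly polite w.r.t.\ $\itm$ for every $F\in\mathcal F$.
\item $\Ta_\Sigma$ is strongly polite w.r.t.\ $\Elem$ for every base structure
and every nested signature $\Sigma$ with collection types from $\mathcal F$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement implies the second by Proposition~\ref{prop:pure} and
Theorem~\ref{thm:main}. Conversely, $\Ta_F$ is the theory $\Ta_\Sigma$ with no
base sorts, one element sort $e$, and one further sort $F(e)$. \qed
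\end{proof}

Constructor sorts may have many components, but collection types have a single
item sort. This restriction cannot simply be dropped.

\begin{proposition}\label{prop:two}
There is a pure collection type $F$ with two item sorts, satisfying (F1)--(F3)
in each argument, such that $\Ta_F$ is strongly polite w.r.t.\ its two item
sorts, but the theory of the datatype $\tau::=\mathit{node}(F(e,\tau))$ is not
strongly polite w.r.t.\ $e$.
\end{proposition}

\section{Satisfiability and Combination}\label{sec:np}

Theorem~\ref{thm:main} does not depend on a decision procedure, but using it
through Theorem~\ref{thm:jb} requires one. For sets and multisets,
Lemma~\ref{lem:real} provides it. In this section $\Za$ is linear integer
arithmetic, and the collection types are $\FSet$ and $\FBag$.

\begin{theorem}\label{thm:np}
Given $\Sigma$ and $\phi$, deciding whether $\phi$ is $\Ta_\Sigma$-satisfiable
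is NP-complete.
\end{theorem}

\begin{corollary}
Let $T$ share with $\Ta_\Sigma$ only element sorts and equality. If
$T$-satisfiability is decidable, so is $\Ta_\Sigma\oplus T$-satisfiability. If
the former is in NP, so is the latter.
\end{corollary}

\begin{proof}
Guess truth values for the atoms that make the input true, and separate the
resulting literals into $\phi_1\wedge\phi_2$ using fresh variables. Compute
$\wtn(\phi_1)$, guess the arrangement of Theorem~\ref{thm:jb}, and run the two
procedures. Their inputs have polynomial size by Theorem~\ref{thm:main}. \qed
\end{proof}

Our witness mentions membership and multiplicities. One may prefer a smaller
signature, in which sets and multisets are built only from $\emptyset$,
singletons and an associative-commutative union. Decidability lets us remove the
extra symbols, although the resulting witness need not be polynomial. The
argument is in the spirit of~\cite{CR18}.

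\begin{corollary}\label{cor:reduct}
Every reduct of $\Ta_\Sigma$ that retains the element sorts is strongly polite
w.r.t.\ $\Elem$.
\end{corollary}

\section{Conclusion}

Strong politeness of datatypes depends neither on the finiteness of trees nor on
all constructors being free. It persists under recursion and corecursion through
every collection type with a layer witness, and for the standard types it has a
polynomial-time witness.

Two questions are not settled here. The first concerns finite maps, and arrays
indexed by an element sort as in~\cite{HZ26}. These types have two parameters,
and by Proposition~\ref{prop:two} a proof for them must use more than the
politeness of one layer. The second concerns functions such as the size of a
whole tree~\cite{CFR20}, which the choice of leaves in Lemma~\ref{lem:real} does
not preserve.

\begin{thebibliography}{99}

\bibitem{Acz88} Aczel, P.: Non-Well-Founded Sets. CSLI Lecture Notes 14 (1988)

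\bibitem{AP04} Ad\'amek, J., Porst, H.-E.: On tree coalgebras and coalgebra
presentations. Theor. Comput. Sci. 311 (2004)

\bibitem{Barr93} Barr, M.: Terminal coalgebras in well-founded set theory.
Theor. Comput. Sci. 114 (1993)

\bibitem{Bon72} Bondy, J.A.: Induced subsets. J. Comb. Theory B 12 (1972)

\bibitem{COP90} Cantone, D., Omodeo, E.G., Policriti, A.: The automation of
syllogistic II: optimization and complexity issues. J. Autom. Reason. 6 (1990)

\bibitem{CR18} Casal, F., Rasga, J.: Many-sorted equivalence of shiny and
strongly polite theories. J. Autom. Reason. 60 (2018)

\bibitem{CFR20} Chocron, P., Fontaine, P., Ringeissen, C.: Politeness and
combination methods for theories with bridging functions. J. Autom. Reason. 64
(2020)

\bibitem{Col84} Colmerauer, A.: Equations and inequations on finite and infinite
trees. In: FGCS (1984)

\bibitem{DPR08} Dovier, A., Piazza, C., Rossi, G.: A uniform approach to
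constraint-solving for lists, multisets, compact lists, and sets. ACM Trans.
Comput. Log. 9 (2008)

\bibitem{HZ26} Hakak, T., Zohar, Y., Reynolds, A., Barrett, C., Tinelli, C.:
Automated reasoning with nested datatypes. In: SMT Workshop (2026).
arXiv:2606.30888

\bibitem{JB10} Jovanovi\'c, D., Barrett, C.: Polite theories revisited. In:
LPAR-17 (2010)

\bibitem{KGGT07} Krsti\'c, S., Goel, A., Grundy, J., Tinelli, C.: Combined
satisfiability modulo parametric theories. In: TACAS (2007)

\bibitem{NO79} Nelson, G., Oppen, D.C.: Simplification by cooperating decision
procedures. ACM Trans. Program. Lang. Syst. 1 (1979)

\bibitem{OP95} Omodeo, E.G., Policriti, A.: Solvable set/hyperset contexts: I.
Some decision procedures for the pure, finite case. Commun. Pure Appl. Math. 48
(1995)

\bibitem{Pap81} Papadimitriou, C.H.: On the complexity of integer programming.
J. ACM 28 (1981)

\bibitem{PTZ25} Przybocki, B., Toledo, G.V., Zohar, Y.: Shininess, strong
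politeness, and unicorns. In: FroCoS (2025). arXiv:2507.04445

\bibitem{PTZ26} Przybocki, B., Toledo, G.V., Zohar, Y.: Characterizing sets of
theories that can be disjointly combined. Proc. ACM Program. Lang. 10(POPL)
(2026). arXiv:2511.17374

\bibitem{RRZ05} Ranise, S., Ringeissen, C., Zarba, C.G.: Combining data
structures with nonstably infinite theories using many-sorted logic. In: FroCoS
(2005)

\bibitem{RB17} Reynolds, A., Blanchette, J.C.: A decision procedure for
(co)datatypes in SMT solvers. J. Autom. Reason. 58 (2017)

\bibitem{RV18} Reynolds, A., Viswanathan, A., Barbosa, H., Tinelli, C., Barrett,
C.: Datatypes with shared selectors. In: IJCAR (2018)

\bibitem{SN22} Sheng, Y., N\"otzli, A., Reynolds, A., Zohar, Y., Dill, D.,
Grieskamp, W., Park, J., Qadeer, S., Barrett, C., Tinelli, C.: Reasoning about
vectors using an SMT theory of sequences. In: IJCAR (2022). arXiv:2205.08095

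\bibitem{SZ20} Sheng, Y., Zohar, Y., Ringeissen, C., Lange, J., Fontaine, P.,
Barrett, C.: Politeness for the theory of algebraic datatypes. In: IJCAR (2020).
arXiv:2004.04854

\bibitem{SZ22} Sheng, Y., Zohar, Y., Ringeissen, C., Lange, J., Fontaine, P.,
Barrett, C.: Polite combination of algebraic datatypes. J. Autom. Reason. 66
(2022)

\bibitem{TPZ25} Toledo, G.V., Przybocki, B., Zohar, Y.: Being polite is not
enough (and other limits of theory combination). In: CADE (2025).
arXiv:2505.04870

\bibitem{TZ26} Toledo, G.V., Zohar, Y.: Two generalizations of shininess.
arXiv:2610.04228 (2026)

\bibitem{TPB12} Traytel, D., Popescu, A., Blanchette, J.C.: Foundational,
compositional (co)datatypes for higher-order logic: category theory applied to
theorem proving. In: LICS (2012)

\bibitem{ZO20} Zaiser, F., Ong, C.-H.L.: The extended theory of trees and
algebraic (co)datatypes. arXiv:2005.06659 (2020)

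\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:final}}

\emph{Item 1.} Let $Y$ be the disjoint union of $U^D$ and the inner nodes of
$X$. Let $k:X\to Y$ be $\lambda$ on leaves and the identity on inner nodes. Make
$Y$ a coalgebra over $D$ by using $u$ on $U^D$ and $Hk\circ g$ on the other
nodes. By finality, the unique morphism $f:Y\to U^D$ fixing $D$ is the identity
on $U^D$. So $f\circ k$ is a morphism that extends $\lambda$. Conversely, let
$h$ be any such morphism. The map that is the identity on $U^D$ and $h$ on the
inner nodes of $X$ is a morphism $Y\to U^D$. It therefore equals $f$, and
$h=f\circ k$.

Now let $X$ be guarded and let $\lambda$ take values in $M^D$. By (H1), for
inner $x$ each child of $h(x)$ is the image of a child of $x$. So an infinite
path from $h(x)$ can be lifted step by step to a path from $x$, either forever
or until a leaf $z$ is reached. In the first case it visits codata sorts
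infinitely often because $X$ is guarded. In the second case it does so because
it passes through $\lambda(z)\in M^D$.

\smallskip\noindent\emph{Item 2.} The quotient of $M^D$ by a congruence is a
coalgebra over $D$, and the quotient map $q$ is a morphism. Let $f$ be the
morphism from the quotient to $U^D$ that fixes $D$. By finality, $f\circ q$ is
the inclusion of $M^D$ in $U^D$. Hence $q$ is injective.

\smallskip\noindent\emph{Item 3.} Choose a map $D'\to D$ that fixes $D$. By
item~1, the inclusion and this map extend to morphisms $j:M^D\to M^{D'}$ and
$j':M^{D'}\to M^D$. By uniqueness, $j'\circ j$ is the identity, so $j$ is
injective. \qed

\subsection{Proof of Proposition~\ref{prop:pure}}

Let $\wtn_F$ be a strong witness for $\Ta_F$. For $J\subseteq L$, let $\chi_J$
be the conjunction of the literals in $J$ and the negations of those in
$L\setminus J$. Let $\Theta(L)$ be $\bigvee_{J\subseteq L}\wtn_F(\chi_J)$, with
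the new variables of the disjuncts renamed apart, conjoined with $v=v$ for each
variable $v$ of $L$ and for one fresh item variable. Every interpretation
satisfies some $\chi_J$, which gives (W1).

For (W2), suppose $\Aa\models\wtn_F(\chi_J)$. Then $J$ is the set of literals of
$L$ that hold in $\Aa$. Let $W=\vars_{\itm}(\Theta(L))$, and let $\delta$ be the
arrangement of $W$ that holds in $\Aa$. The formula
$\wtn_F(\chi_J)\wedge\delta$ has a finite witness $\Ca$, so $\itm^\Ca=W^\Ca$.
Give the remaining $\coll$-variables of $\Theta(L)$ arbitrary values in $\Ca$.
Then $\Ca$ satisfies $\Theta(L)$ and $\chi_J$. Since both interpretations
satisfy $\delta$, the map $w^\Ca\mapsto w^\Aa$ is a bijection
$W^\Ca\to W^\Aa$. Transporting $\Ca$ along it by (F3) gives the required
interpretation. \qed

\subsection{Proof of Proposition~\ref{prop:standard}}

Let $x_1,\dots,x_n$ be the $\coll$-variables of $L$, and let $W$ be a set of
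$2n+1$ fresh item variables, one of which is $w_0$. For arrays and sequences,
also take fresh index variables $k_{ij}$. For a sequence $x$, write $x[k]$ for
$\mathit{get}(x,k,w_0)$. Define $\Delta_{ij}$ by
\[
\begin{array}{ll}
\FSet:\ & \bigvee_{w\in W}\neg(w\in x_i\leftrightarrow w\in x_j),\\[2pt]
\FBag: & \bigvee_{w\in W}\mathit{count}(w,x_i)\neq\mathit{count}(w,x_j),\\[2pt]
\FArr: & \bigvee_{w,w'\in W}(w\neq w'\wedge x_i[k_{ij}]=w\wedge x_j[k_{ij}]=w'),\\[2pt]
\FSeq: & \mathit{len}(x_i)\neq\mathit{len}(x_j)\ \vee\ \text{(the formula for $\FArr$)}.
\end{array}
\]
In each case $\Delta_{ij}$ implies $x_i\neq x_j$. Let $\Theta(L)$ be
$\bigwedge_{i<j}(x_i=x_j\vee\Delta_{ij})$, conjoined with $v=v$ for the
variables of $L$ and $W$. It is computable in polynomial time.

\smallskip\noindent\emph{(W1).} We use a splitting argument, as in Bondy's
theorem~\cite{Bon72}. Regard sets and multisets as functions on items, arrays as
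functions on indices, and sequences as functions on the integers with a special
value $\bot$ out of range. Start with one block that contains the values of
$x_1,\dots,x_n$. While some block has two distinct members, choose an argument
at which its members do not all agree, and split it according to their values
there. The resulting tree has at most $n$ leaves, and every split has at least
two parts. So there are at most $n$ splits, with at most $2n$ parts in total.

For sets and multisets, let the values of $W$ include all chosen arguments. For
arrays and sequences, let them include the values, other than $\bot$, that
define the parts, and let $k_{ij}$ be the argument of the split that separates
$x_i$ from $x_j$, if there is one. If one of two sequences has the value $\bot$
at that argument, their lengths differ. In all cases $\Delta_{ij}$ holds
whenever $x_i\neq x_j$.

\smallskip\noindent\emph{(W2).} Let $\Aa\models\Theta(L)$, and let $N$ be the
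set of values of the item variables of $\Theta(L)$. We keep the values of item
and base variables. For sets and multisets, delete from each $x_i^\Aa$ all items
outside $N$. This commutes with the pointwise operations, fixes $\emptyset$ and
the singletons over $N$, and preserves membership and multiplicity of items in
$N$. For arrays and sequences, choose a map $r:\itm^\Aa\to N$ that fixes $N$,
and replace each $x_i^\Aa$ by $Fr(x_i^\Aa)$. The pair $(r,Fr)$ commutes with all
the operations listed in Example~\ref{ex:standard} for these types.

In both cases the resulting interpretation $\Ca$ has item domain $N$, and each
equality $x_i=x_j$ and each $\Delta_{ij}$ that holds in $\Aa$ holds in $\Ca$. So
$\Ca\models\Theta(L)$. A true literal $x_i\neq x_j$ is preserved because
$\Delta_{ij}$ is. Every other true flat literal of $L$ is preserved by the
properties just noted. \qed

\subsection{Proof of Proposition~\ref{prop:two}}

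Let $\beta:\mathbb N\to\mathbb N\setminus\{0\}$ be a function that no computable
function bounds from above. Let $F(Y,X)$ consist of the tuples $(n,m,A,B)$ with
$n,m\in\mathbb N$ and finite sets $A\subseteq Y$ and $B\subseteq X$. Maps act by
taking images of $A$ and $B$. The signature has no function symbols. It has
unary predicates $\mathit{Tag}_n$, saying that the first coordinate is $n$, and
a predicate $R$ on $F(Y,X)\times X$ with
\[
R((n,m,A,B),v)\quad\text{iff}\quad v\in B\ \text{ or }\ |A|\geq\beta(n).
\]
Supports are finite, singletons give natural injections from $Y$ and from $X$,
and the predicates are invariant under injections. In particular, $\Ta_F$ is
smooth.

Adding one trivial equality on a fresh variable of each item sort is a strong
witness. To see this, take a model of the resulting formula and an arrangement,
and shrink both item domains to the values $Y'$ and $X'$ of the variables. List
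the distinct values $a_1,a_2,\dots$ of the $\coll$-variables, and replace
$a_i=(n,m,A,B)$ by $(n,i,\emptyset,\{v\in X'\mid R(a_i,v)\})$. Since
$\beta(n)\geq1$, all atoms keep their truth values.

In the datatype, consider
$\phi_n:=\ v=\mathit{node}(x)\wedge\mathit{Tag}_n(x)\wedge R(x,v)$. A data value
cannot contain itself, so $v$ is not in the last coordinate of $x$. Hence
$\phi_n$ is satisfiable, but only with at least $\beta(n)$ elements of sort $e$.
For a strong witness $\wtn$, the function $n\mapsto|\vars_e(\wtn(\phi_n))|$
would be a computable upper bound on $\beta$. \qed

\subsection{Proof of Theorem~\ref{thm:np}}

Hardness is inherited from propositional logic. For membership, flatten $\phi$
to $\phi_0\wedge E$, with variables $V$. By Lemma~\ref{lem:smooth}, we may
restrict attention to sets $D$ that are infinite at every sort. For these,
$\min(k,|M^D_\sigma|)$ does not depend on $D$, and is computable in time
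polynomial in $k+|\Sigma|$. Indeed, Lemma~\ref{lem:size} settles the cyclic
sorts. A non-cyclic sort of multisets is infinite. The size of any other
non-cyclic sort is obtained from those of its components by sums and products,
or as a power of two, and all intermediate results can be truncated at $k$.

A \emph{certificate} is a finite, guarded and reduced system $(X,g)$ with
$1\leq|X_\tau|\leq|M^D_\tau|$ for all $\tau$, together with an assignment $\nu$
of nodes and integers to $V$. It must send $\Struct$-variables to inner nodes
and satisfy two conditions.
\begin{enumerate}
\item[(i)] $\phi_0\wedge E$ is true under the following reading. Equalities
between variables and arithmetic atoms are evaluated by $\nu$. An equation
$x=c(\bar y)$ means $g(\nu x)=c(\nu\bar y)$. Testers and specified selectors
applied to $x$ inspect $g(\nu x)$. The symbols of $\sigma=F(\tau)$ are evaluated
in $F[X_\tau]$, where a $\sigma$-variable $x$ has the value $g(\nu x)$. The
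remaining equations of $E$ count as true.
\item[(ii)] If $y=f(\bar x)$ and $y'=f(\bar z)$ are in $E$ and
$\nu\bar x=\nu\bar z$, then $\nu y=\nu y'$.
\end{enumerate}

\noindent\emph{A certificate yields a model.} Lemma~\ref{lem:real} gives an
injective morphism $h:X\to M^D$. Interpret each $x\in V$ as $h(\nu x)$. As in
Step~4, the atoms evaluated in~(i) keep their truth values. By~(ii), the open
function values can be chosen as in Step~5.

\smallskip\noindent\emph{A model yields a certificate with polynomially many
nodes.} Let $\Aa\models\phi_0\wedge E$ have domains $M=M^D$. Put
$\nu x=x^\Aa$, and let the set $I$ of inner nodes consist of the values of the
$\Struct$-variables of $V$. We speak of multiplicities $0$ and $1$ for sets. Let
$X$ consist of
\begin{itemize}
\item the non-base values of $V$, and one arbitrary value of each non-base sort;
\item the children of the members of $I$ that have constructor sorts;
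\item for all $a,b\in I$ of the same collection sort whose multiplicities differ
at some item outside $I$, one such item.
\end{itemize}
For $a\in I$, let $g(a)$ be $u(a)$, with the items outside $X$ deleted if $a$ is
a collection. Condition~(ii) is clear. Condition~(i) holds because deletion
respects the collection symbols, as in the proof of
Proposition~\ref{prop:standard}. The system is guarded because its paths are
paths of $M$.

Let $\sim$ be a congruence of $(X,g)$, and let $a\sim b$ be inner collections.
Leaves are alone in their classes, so $a$ and $b$ have the same multiplicity at
each leaf. By the choice of $X$, they have the same multiplicity at every item
outside $I$, and in particular outside $X$. It follows that extending $\sim$ by
the identity gives a congruence of $(M,u)$. By Lemma~\ref{lem:final}(2), $\sim$
is the identity, and so the system is reduced.

\smallskip\noindent\emph{Checking a certificate.} Let $\sim_0$ identify the
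inner nodes of each sort, leaving every leaf alone. A finite system is reduced
iff there is a chain of equivalence relations
${\sim_0}\supseteq{\sim_1}\supseteq\dots\supseteq{\sim_r}$, with $r\leq|X|$ and
quotient maps $q_i$, such that $\sim_r$ is the identity and
\begin{equation}\label{eq:chain}
x\sim_i y\ \text{ and }\ x\not\sim_{i+1}y\quad\text{imply}\quad
Hq_i(g(x))\neq Hq_i(g(y)).
\end{equation}
Indeed, given such a chain, every congruence is contained in each $\sim_i$, by
induction on $i$. Conversely, repeatedly splitting classes according to
$Hq_i\circ g$ stabilizes within $|X|$ rounds at a congruence, which is the
identity if the system is reduced.

The algorithm guesses $X$, its inner nodes, the non-integer part of $\nu$, the
constructors and non-integer arguments of inner nodes, the supports of
collections, and the chain. It checks guardedness and the cardinality bounds
directly. The unknowns that remain are the integer variables, the integer
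arguments of constructors, and the positive multiplicities in multisets. In
these unknowns, (i), (ii) and \eqref{eq:chain} form a quantifier-free formula of
linear integer arithmetic of polynomial size. Satisfiability of such formulas is
in NP~\cite{Pap81}. \qed

\subsection{Proof of Corollary~\ref{cor:reduct}}

Smoothness passes to reducts. For a formula $\phi$ of the smaller signature, let
$W$ be the set of element variables of $\wtn(\phi)$. Put
$\wtn'(\phi)=\phi\wedge\bigvee\delta$, where $\delta$ ranges over the
arrangements of $W$ for which $\wtn(\phi)\wedge\delta$ is
$\Ta_\Sigma$-satisfiable. This is computable by Theorem~\ref{thm:np}. By
Lemma~\ref{lem:equiv}, every model of $\phi$ can be expanded to a model of
$\wtn(\phi)$, and then it satisfies one of these arrangements. So $\phi$ is
equivalent to $\wtn'(\phi)$ with its new variables existentially quantified.

Suppose $\Aa\models\wtn'(\phi)\wedge\delta'$, for an arrangement $\delta'$ of a
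set $W'$ of element variables. Let $\delta''$ be the arrangement of $W\cup W'$
that holds in $\Aa$. Its restriction $\delta$ to $W$ is one of the disjuncts, so
$\wtn(\phi)\wedge\delta$ has a model. By smoothness it has one with infinite
element domains, where the variables of $W'\setminus W$ can be assigned so that
$\delta''$ holds. Lemma~\ref{lem:witness} gives a finite witness of
$\wtn(\phi)\wedge\delta''$. Its reduct is a finite witness of
$\wtn'(\phi)\wedge\delta'$, since both formulas have the element variables
$W\cup W'$. \qed

\end{document}
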